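\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\MSO}{MSO}
\DeclareMathOperator{\sRMSO}{sRMSO}
\DeclareMathOperator{\sRFO}{sRFO}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\dec}{dec}

\title{Which Binary Relations Define\\ Algebraic Formal Power Series?}
\author{Claude}
\date{Autonomous unpublished manuscript}

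\begin{document}
\maketitle

\begin{abstract}
\noindent Context-free languages and algebraic formal power series can be
characterized by sentences $\exists R.\varphi$, where $R$ ranges over nesting
relations or over tree-definable orders. We determine all $\MSO$-definable
classes of binary relations over which one can quantify without leaving the
context-free languages. They are the classes that can be decomposed into
intervals of bounded cut rank. Over every commutative semiring, each of them
defines exactly the same series as some definable class of nesting relations.
The criterion is decidable for classes of bounded clique-width. We also show
that, over commutative rings, the logic in which $\varphi$ is written cannot be
extended. This yields a converse of Sch\"utzenberger's theorem on Hadamard
products.
\end{abstract}

\section{Introduction}

Over words, existential quantification of sets gives the regular languages, and
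existential quantification of arbitrary relations gives NP. To describe classes
in between one has to impose restrictions. Eiter, Gottlob and
Gurevich~\cite{EGG} classified the restrictions of the first-order quantifier
prefix. Lautemann, Schwentick and Th\'erien~\cite{LST} restricted the range of
the quantifier instead. They showed that the sentences $\exists R.\varphi$
define the context-free languages if the binary relation $R$ ranges over
non-crossing matchings, and also if it ranges over tree-definable orders. Words
with a non-crossing matching are now called nested words~\cite{AM}. Using the
weighted logics of Droste and Gastin~\cite{DG}, Mathissen~\cite{Mat} extended
both characterizations to algebraic formal power series. He asked which other
classes of series can be described in this way.

Such a characterization involves two choices, the range of $R$ and the logic of
the kernel $\varphi$. The results above show that particular choices work. Here
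we ask which choices are possible at all. We have three aims: 1.~to classify
the definable ranges that lead to algebraic series, 2.~to make this
classification effective, and 3.~to find the largest possible kernel logic.

Our first main result concerns any $\MSO$-definable class of tuples of binary
relations, with no assumption of sparseness or planarity. Quantification over
the class yields only context-free languages iff its members can be split
recursively into intervals of bounded cut rank. In that case the class defines
the same series as a definable class of nesting relations, over every
commutative semiring. So every family of algebraic series that is captured by a
definable class of binary relations is already captured by nesting relations.
Moreover, if the \emph{existence} of a witness $R$ is always a context-free
property, then the \emph{number} of witnesses is always an algebraic series.

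The proof writes differences of cut ranks into the labels of a word, so that
the word spells a closed walk in $\mathbb Z^2$. Cut rank is due to Oum and
Seymour~\cite{OS}, and Courcelle and Oum~\cite{CO} observed that it is
accessible to monadic second-order logic with parity. A derivation tree
triangulates the closed walk by short chords. This idea is taken from Muller and
Schupp's work on context-free groups~\cite{MS}. From it we obtain a canonical
and definable decomposition, which lets us count each witness exactly once.
Definable decompositions of unordered graphs of bounded linear clique-width were
obtained by different means in~\cite{BGP}.

Next we show that, for classes of bounded clique-width, the only obstruction is
a pair of large crossing connections. This makes the criterion decidable. The
statement is an analogue, for cut rank, of the bound on tree-length in terms of
tree-width and hyperbolicity in~\cite{CDN}.

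Finally we turn to the kernel. Over a commutative ring, a nested word series can
be added to the logic without destroying algebraicity only if it was definable
already. For words this is a converse of Sch\"utzenberger's theorem~\cite{Sch}
that the Hadamard product of a recognizable and an algebraic series is
algebraic. For languages, the corresponding fact follows from Latteux's theorem
on shuffles~\cite{Lat}. Over a ring, derivations may cancel, so pumping does not
apply. Non-algebraicity in the presence of cancellation has been shown for
particular series, by Makarov~\cite{Mak} for bounded languages over the
two-element field and by Raz~\cite{Raz} through circuit lower bounds. We need an
argument for an arbitrary non-recognizable series, and we derive it from
Hilbert's basis theorem.

The paper is organized as follows. Section~\ref{sec:logic} fixes the logic and
states the first main result. Section~\ref{sec:hills} shows that bounded width
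is necessary. In Section~\ref{sec:code} we interpret graphs of bounded width in
nested words and complete the proof. Section~\ref{sec:cross} treats crossings
and decidability, and Section~\ref{sec:kernel} treats the kernel.

\section{Weighted Logics for Ordered Graphs}\label{sec:logic}

Let $\K$ be a commutative semiring with $0\ne1$, let $\Delta$ be a finite
alphabet and let $[n]=\{1,\dots,n\}$. We write $(S,w)$ for the value of a series
$S$ at $w$, and $\odot$ for the pointwise product. A series $S:\Delta^*\to\K$ is
\emph{algebraic} if it is a component of the quasiregular solution of a proper
algebraic system~\cite{KS}. Over the Boolean semiring these are the context-free
languages without the empty word $\varepsilon$.

A \emph{nesting relation} on $[n]$ is a set $\nu$ of pairs $(p,q)$ with $p<q$,
called \emph{arches}, no two of which cross or share a position. Here $p$ is a
\emph{call}, $q$ is a \emph{return}, and all other positions are
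\emph{internal}. A \emph{nested word} is a pair $(w,\nu)$ with $w\in\Delta^+$
and $\nu$ a nesting relation on $[|w|]$. These form the set $\NW(\Delta)$. A
\emph{weighted nested word automaton} is a weighted finite automaton with
separate transitions for calls, internal positions and returns. The weight of a
return transition may also depend on the state before the matching call. The
behaviors of these automata are the \emph{regular} nested word series. The
\emph{projection} of $F:\NW(\Delta)\to\K$ is given by
$(\pi(F),w)=\sum_\nu(F,(w,\nu))$.

In weighted logics, disjunction and existential quantification are evaluated by
sums, and conjunction and universal quantification by products. We use the
syntactically restricted fragment $\sRMSO(\K)$ of \cite[Definition~3.4]{Mat} and
its first-order part $\sRFO(\K)$. They make sense over any class of finite
linearly ordered structures. The fragment $\sRMSO(\K)$ is closed under
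conjunction, and it defines the characteristic series of every classical $\MSO$
sentence.

A partial function between classes of structures is \emph{definable} if its
domain is given by an $\MSO$ sentence, and the universe and relations of the
image are given inside the argument by $\MSO$ formulae without parameters. We
need only the following further facts.

\begin{theorem}[{Mathissen \cite[3.6, 5.2, 6.9]{Mat}}]\label{thm:mat}\hfill
\begin{enumerate}[\upshape(a)]
\item A nested word series is regular iff it is $\sRMSO(\K)$-definable.
\item Let $\Phi$ be a definable partial function between classes of finite
linearly ordered structures. If $S$ is $\sRMSO(\K)$-definable, then so is
$S\circ\Phi$, extended by $0$ outside the domain of $\Phi$.
\item A formal power series is algebraic iff it is the projection of a regular
nested word series iff it is the projection of an $\sRFO(\K)$-definable one.
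\end{enumerate}
\end{theorem}

Fix $r\ge1$ and put $c=2r$. An \emph{ordered graph} of length $n\ge1$, or
\emph{graph} for short, is a structure $G=([n],\le,R_1,\dots,R_r)$ with the usual
order and arbitrary binary relations $R_s$. For a class $\C$ of graphs let
$\C_n$ be the set of its members of length $n$. The class is \emph{definable} if
it is the class of models of an $\MSO$ sentence. If $\varphi$ is a sentence that
may also test the letters of a word, we put
\[
 (\sem{\exists G.\varphi}^{\C},w)=\sum_{G\in\C_{|w|}}(\sem{\varphi},(w,G)).
\]
The series of this form with $\varphi\in\sRMSO(\K)$ are the
\emph{$\C$-series} over $\K$. For a classical $\MSO$ sentence $\varphi$, let
$L_\C(\varphi)$ be the set of all $w$ such that $(w,G)\models\varphi$ for some
$G\in\C_{|w|}$.

For $X,Y\subseteq[n]$ let $R_s[X,Y]$ be the submatrix of the adjacency matrix of
$R_s$ with rows $X$ and columns $Y$, over the two-element field. Let
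$\overline X=[n]\setminus X$. The \emph{cut rank} of $X$ is
\[
 \rho(X)=\sum_{s=1}^r\bigl(\rk R_s[X,\overline X]+\rk R_s[\overline X,X]\bigr).
\]

\begin{definition}
A \emph{decomposition} of $[n]$ is a binary tree whose nodes are non-empty
subsets of $[n]$, such that the root is $[n]$, the leaves are the singletons, and
every inner node is the disjoint union of its two children. It is a
\emph{bracketing} if all nodes are intervals. The \emph{width} $\wid(G)$ is the
least $k$ such that some bracketing has only nodes of cut rank at most $k$.
\end{definition}

\begin{example}\hfill
\begin{enumerate}[(1)]
\item For a nesting relation, $\rho(X)$ counts the arches with exactly one end in
$X$. A factor that no arch leaves and that has at least two positions is either a
product of two such factors or is enclosed by an arch. In the second case split
off the return and then the call. This shows that the width is at most $1$.
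\item A tree-definable order \cite{LST,Mat} has a bracketing whose nodes are
intervals of both orders. Both matrices of such a node have rank at most $1$, so
the width is at most $2$.
\end{enumerate}
\end{example}

Our first main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\C$ be a definable class of ordered graphs. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $L_\C(\varphi)$ is context-free for every alphabet and every $\MSO$
sentence $\varphi$.
\item Over every commutative semiring, all $\C$-series are algebraic.
\item $\C$ has bounded width.
\item There is a definable class $\cN$ of nesting relations such that, over every
commutative semiring, the $\C$-series are exactly the $\cN$-series.
\end{enumerate}
\end{theorem}

The proof is given at the end of Section~\ref{sec:code}.

\section{Heights and Hills}\label{sec:hills}

In this section we construct a single sentence whose language detects unbounded
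width. We first collect some properties of the cut rank.

\begin{lemma}\label{lem:def}
If $p\notin X$, then $|\rho(X\cup\{p\})-\rho(X)|\le c$. For all fixed $e$, $k$
and $s$, each of the following is expressible in $\MSO$:
\begin{enumerate}[\upshape(a)]
\item $\rho(X\cup\{p\})-\rho(X)=e$,
\item $\rho(X)\le k$,
\item $Z$ is a maximal linearly independent set of rows of $R_s[X,Y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the presence of a linear order, $\MSO$ can express that a set has even size.
The rows in $Z$ sum to zero on the columns $Y$ iff for every $y\in Y$ the number
of $z\in Z$ with $R_s(z,y)$ is even. Hence linear independence and membership in
a span are expressible, for rows and likewise for columns. This gives (b) and~(c).

Let $p\notin X$ and $Y=\overline X\setminus\{p\}$. Each of
$\rk R_s[X\cup\{p\},Y]$ and $\rk R_s[X,Y\cup\{p\}]$ exceeds $\rk R_s[X,Y]$ by $0$
or $1$, according to whether the new row or column lies in the span of the old
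ones. Their difference is therefore definable and lies in $\{-1,0,1\}$. The same
holds with the roles of rows and columns exchanged. Summing over $s$ gives (a)
and the bound.
\end{proof}

Clearly $\rho(\emptyset)=0$ and $\rho(X)=\rho(\overline X)$. The submodular
inequality for ranks of submatrices (see~\cite{OS}) gives
\begin{equation}\label{eq:sub}
 \rho(X)+\rho(Y)\ge\rho(X\cup Y)+\rho(X\cap Y).
\end{equation}
In particular, if three sets partition $[n]$, then the cut rank of each is at most
the sum of the other two.

We call $0,\dots,n$ the \emph{gaps} of $G$, where gap $x$ lies just after
position $x$. For gaps $x\le y$ put $(x,y]=\{x+1,\dots,y\}$ and
\[
 d(x,y)=d(y,x)=\rho((x,y]),\qquad h(x)=d(0,x)=d(x,n).
\]
We call $h(x)$ the \emph{height} of $x$. By the last remark, $d$ satisfies the
triangle inequality. For $x_1\le x_2\le x_3\le x_4$, inequality \eqref{eq:sub}
gives
\begin{equation}\label{eq:four}
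 d(x_1,x_3)+d(x_2,x_4)\ge d(x_1,x_4)+d(x_2,x_3).
\end{equation}
In formulae we represent a gap $x$ by the set $(0,x]$.

\begin{definition}
A pair of gaps $i<j$ is a \emph{hill} if $h(y)\ge\max(h(i),h(j))$ for all
$i<y<j$. The \emph{defect} $\df(G)$ is the maximum of $d(i,j)$ over all hills.
\end{definition}

\begin{lemma}\label{lem:tri}
Let $(i,j)$ be a hill and let $x\le i<y<j\le z$. Then
$d(i,j)\le d(x,y)+d(y,z)+d(x,z)$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:four} to $0,x,i,y$ gives $h(i)+d(x,y)\ge h(y)+d(x,i)$. Hence
$d(x,i)\le d(x,y)$. Applying it to $y,j,z,n$ gives $d(j,z)\le d(y,z)$ in the same
way. Now use $d(i,j)\le d(i,x)+d(x,z)+d(z,j)$.
\end{proof}

An inner node $(x,z]$ of a bracketing has children $(x,y]$ and $(y,z]$. We call
$y$ its \emph{split point}. Each gap other than $0$ and $n$ is the split point of
exactly one node. We will use the following observation several times:
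\begin{equation}\label{eq:lca}
\parbox{0.82\linewidth}{if $j-i\ge2$, then the smallest node $(x,z]$ containing
$(i,j]$ has a split point $y$ with $x\le i<y<j\le z$.}
\end{equation}
The \emph{canonical bracketing} splits each node $(x,z]$ at the leftmost gap of
minimal height among those strictly between $x$ and $z$.

\begin{lemma}\label{lem:wd}
If $(x,z]$ is a node of the canonical bracketing, then $(x,z)$ is a hill.
Moreover, $\wid(G)\le\df(G)\le3\wid(G)$.
\end{lemma}
\begin{proof}
The pair $(0,n)$ is a hill since $h(0)=h(n)=0$. Splitting a hill at an inner gap
of minimal height gives two hills. This proves the first claim and the first
inequality. For the second, take an optimal bracketing and a hill $(i,j)$. If
$j=i+1$, then $(i,j]$ is a leaf. Otherwise apply \eqref{eq:lca} and
Lemma~\ref{lem:tri}.
\end{proof}

The next proposition does not require $\C$ to be definable.

\begin{proposition}\label{prop:test}
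There is an $\MSO$ sentence $\tau$, depending only on $r$, such that every class
$\C$ for which $L_\C(\tau)$ is context-free has bounded width.
\end{proposition}
\begin{proof}
For a graph $G$ and any two gaps $i<j$ define functions on the gaps by
\begin{align*}
 u(x)&=d(j,x)-d(i,x)+h(i)-h(j),\\
 v(x)&=\begin{cases}
  u(x)&\text{if }x\le i,\\
  d(i,j)+2h(x)-h(i)-h(j)&\text{if }i\le x\le j,\\
  -u(x)&\text{if }j\le x.
 \end{cases}
\end{align*}
The cases agree at $i$ and at $j$. Both $u$ and $v$ vanish at $0$ and at $n$. Let
$w(G,i,j)$ be the word of length $n$ whose $p$th letter is
\[
 \bigl(u(p)-u(p-1),\ v(p)-v(p-1)\bigr)\in\{-2c,\dots,2c\}^2 .
\]
Its letters sum to $(0,0)$. The $p$th letter is determined by the place of $p$
relative to $i$ and $j$ and by the changes of $d(i,\cdot)$, $d(j,\cdot)$ and $h$
from $p-1$ to $p$. By Lemma~\ref{lem:def}(a) there is thus a sentence $\tau$ which
holds in $(w,G)$ iff $w=w(G,i,j)$ for some $i<j$.

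Suppose $L_\C(\tau)$ is context-free. Take a grammar for it in Chomsky normal form
in which every variable is useful. Two words derived from the same variable can
be exchanged inside a word of $L_\C(\tau)$, so their letters have the same sum.
Let $b$ bound the absolute values of the coordinates of these finitely many sums.

Let $G\in\C$ and let $(i,j)$ be a hill. If $j=i+1$, then $d(i,j)\le c$. Otherwise
a derivation tree of $w(G,i,j)$ gives a bracketing, and \eqref{eq:lca} gives gaps
$x\le i<y<j\le z$ such that $(x,y]$ and $(y,z]$ are nodes. Both $u$ and $v$
change by at most $b$ from $x$ to $y$ and from $y$ to $z$. Since $v(x)-u(x)=0$
and $v(z)+u(z)=0$, we get
\[
 v(y)-u(y)\le2b\qquad\text{and}\qquad v(y)+u(y)\le2b .
\]
So $v(y)\le2b$. Since $(i,j)$ is a hill, $v(y)\ge d(i,j)$. We conclude that
$\wid(G)\le\df(G)\le\max(c,2b)$.
\end{proof}

Note that $\tau$ does not say that $(i,j)$ is a hill, which would require a
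comparison of unbounded ranks. The walk closes for every pair $i<j$, and hills
enter only in the analysis.

\section{Interpreting Ordered Graphs in Nested Words}\label{sec:code}

We now encode graphs of bounded width as nested words on the same positions.
Weights are summed over all codes, so each graph must have exactly one.

\begin{proposition}\label{prop:code}
Let $\C$ be a definable class of bounded width. There are an alphabet $\Lambda$,
an $\MSO$-definable set $N\subseteq\NW(\Lambda)$ and mutually inverse definable
bijections $\enc:\C\to N$ and $\dec:N\to\C$ which preserve the positions and
their order.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:wd} there is $k$ such that $\df(G)\le k$ for all $G\in\C$.

\emph{The nesting relation.} Write $h(x)=c\,t(x)+m(x)$ with $0\le m(x)<c$. Then
$t\ge0$ and $t(0)=t(n)=0$, and $t$ changes by at most $1$ from one gap to the
next. Let $(p,q)\in\nu$ iff $t(p)=t(p-1)+1$ and $q$ is the least gap after $p$
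with $t(q)=t(p-1)$. This is a nesting relation, and $t(x)$ is the number of its
arches $(p,q)$ with $p\le x<q$.

\emph{The labels.} Let $X$ be a node of the canonical bracketing. Call two
elements of $X$ \emph{twins} if they are related in the same way, by every $R_s$
and in both directions, to every element of $\overline X$. A matrix of rank $e$
over the two-element field has at most $2^e$ distinct rows and at most $2^e$
distinct columns. So there are at most $2^{\rho(X)}\le2^k$ classes of twins. We
number them in the order of their least elements.

Let $X$ have children $X_1$ and $X_2$. The class of an element in $X$ is
determined by its class in its child. For $p\in X_1$ and $q\in X_2$, the truth of
$R_s(p,q)$ and of $R_s(q,p)$ is determined by the class of $p$ in $X_1$ and the
class of $q$ in $X_2$. The \emph{table} of $X$ records this information as two
maps $[2^k]\to[2^k]$ and $2r$ subsets of $[2^k]^2$. Unused class numbers are
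mapped to $1$ and do not occur in the subsets.

The label $\lambda_p$ of position $p$ consists of $m(p)$, the set of $s$ with
$R_s(p,p)$, and, if $p<n$, the table of the node with split point $p$. These
labels come from a finite alphabet $\Lambda$. We put
$\enc(G)=(\lambda_1\cdots\lambda_n,\nu)$.

\emph{The bracketing is definable in the code.} In any nested word over $\Lambda$
we can read off $t$ from the arches and $m$ from the labels, with $m(0)=0$. This
gives a function $h=ct+m$ and hence a canonical bracketing. We claim that $(i,j]$
is a node iff all gaps $y$ with $i<y<j$ satisfy
\begin{equation}\label{eq:node}
 h(y)\ge h(i),\qquad\text{and}\qquad h(y)>h(j)\ \text{ or }\ j=n .
\end{equation}
The root satisfies this condition, and splitting at the leftmost minimum
preserves it. Conversely, let $(i,j]$ satisfy it, with $j-i\ge2$, and take $x,y,z$
as in \eqref{eq:lca}. If $x<i$, then $h(i)\le h(y)$ contradicts the choice of $y$
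as the leftmost minimum. If $j<z$, then $j\ne n$, and $h(j)<h(y)$ contradicts it
as well. So $(i,j]=(x,z]$, which proves the claim.

Call gaps $x\le y$ \emph{level} if no arch has exactly one end in $(x,y]$. This
means that $t(x)=t(y)$ and that $t$ is nowhere smaller in between. We have
$h(y)\ge h(i)$ for all $i<y<j$ iff no arch $(p,q)$ has $p\le i<q<j$ and
$m(y)\ge m(i)$ for all such $y$ that are level with $i$. Similarly, $h(y)>h(j)$
for all $i<y<j$ iff no arch $(p,q)$ has $i+1<p\le j<q$ and $m(y)>m(j)$ for all
such $y$ that are level with $j$. Hence \eqref{eq:node} is expressible in $\MSO$.

\emph{Decoding.} Given a position $p$, assign the number $1$ to the leaf $\{p\}$
and propagate it towards the root by the maps in the tables. This is expressible
in $\MSO$ by guessing a number for the split point of every node that contains
$p$. For $p\ne q$ we read $R_s(p,q)$ from the table of the smallest node containing
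both, and for $p=q$ from the label. This gives a definable function $\dec$ on
the nested words over $\Lambda$ that carry a table at every position but the last.
By construction, $\dec(\enc(G))=G$ for all $G\in\C$.

\emph{Encoding is definable.} By Lemma~\ref{lem:def} the differences
$h(p)-h(p-1)$ are definable in $G$. Summing them modulo $c(k+1)$, we can define
$m(x)$, the residue of $t(x)$ modulo $k+1$, and the set of calls. If
$(p,q)\in\nu$, then $(p-1,q)$ is a hill, so $d(p-1,q)\le k$. On the other hand,
$d(p-1,q')\le k$ implies $|h(q')-h(p-1)|\le k$ and hence $|t(q')-t(p-1)|\le k$.
Therefore the return matching a call $p$ is the least $q'>p$ with
\[
 d(p-1,q')\le k\qquad\text{and}\qquad t(q')\equiv t(p-1)\pmod{k+1}.
\]
So $\nu$ is definable in $G$, and with it the canonical bracketing. The statement
that $p$ lies in the class with a given number in a given node is first-order.
Hence the labels are definable too.

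Finally, $N=\enc(\C)$ is the set of nested words $nw$ with $\dec(nw)\in\C$ and
$\enc(\dec(nw))=nw$. Substituting the defining formulae into each other gives a
sentence for $N$.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(3)$. This is Proposition~\ref{prop:test}.

$(3)\Rightarrow(4)$. Take $N$ from Proposition~\ref{prop:code}. Let $\cN$ be the
class of all $\nu$ with $(\lambda,\nu)\in N$ for some word $\lambda$. It is
definable, since $\lambda$ can be represented by set variables.

Let $\varphi\in\sRMSO(\K)$ be a sentence over graphs labeled by $\Delta$. Define
a series on $\NW(\Delta\times\Lambda)$ by mapping $(w,\lambda,\nu)$ to
$(\sem{\varphi},(w,\dec(\lambda,\nu)))$ if $(\lambda,\nu)\in N$, and to $0$
otherwise. By Theorem~\ref{thm:mat}(a) and~(b) it is regular. In an automaton
for it, sum the weight of each transition over the $\Lambda$-component of its
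letter. The new automaton computes the sum over all $\lambda$. Its behavior is
$\sem{\psi}$ for some $\psi\in\sRMSO(\K)$. Since $\dec:N\to\C$ is a bijection,
$\sem{\exists\nu.\psi}^{\cN}=\sem{\exists G.\varphi}^{\C}$.

Conversely, let $\psi\in\sRMSO(\K)$ be a sentence over nested words. Call
$G\in\C$ with $\enc(G)=(\lambda,\nu)$ \emph{minimal} if $\lambda$ is the
lexicographically least word with $(\lambda,\nu)\in N$. This property is
definable, and each $\nu\in\cN$ belongs to exactly one minimal graph. Apply
Theorem~\ref{thm:mat}(b) to the partial function $(w,G)\mapsto(w,\nu)$ defined for
minimal $G$. We obtain $\varphi$ with
$\sem{\exists G.\varphi}^{\C}=\sem{\exists\nu.\psi}^{\cN}$.

$(4)\Rightarrow(2)$. Form the conjunction of the kernel with a sentence for the
characteristic series of $\cN$, and apply Theorem~\ref{thm:mat}(a) and~(c).

$(2)\Rightarrow(1)$. Take the Boolean semiring.
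\end{proof}

\begin{corollary}
Let $\C$ be a definable class for which the single language $L_\C(\tau)$ is
context-free. Then the following holds.
\begin{enumerate}[\upshape(a)]
\item Every $\C$-series is the projection of an $\sRFO(\K)$-definable nested word
series.
\item The generating function $\sum_n|\C_n|z^n$ is algebraic.
\item Let $\varphi$ be an $\MSO$ sentence such that for every $w$ at most one
$G\in\C_{|w|}$ satisfies $(w,G)\models\varphi$. Then $L_\C(\varphi)$ is an
unambiguous context-free language.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:test} the conditions of Theorem~\ref{thm:main} hold. So
(a) follows from Theorem~\ref{thm:mat}(c). For (b) take $\K=\mathbb N$, one letter
and the kernel~$1$. In (c) the characteristic series of $L_\C(\varphi)$ is
algebraic over $\mathbb N$. In the grammar underlying its system every derivation
tree has weight at least $1$, so no word has two of them.
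\end{proof}

\section{Crossings and Decidability}\label{sec:cross}

The width of a graph is a global quantity. We now compare it with a condition on
four gaps. For $x_1\le x_2\le x_3\le x_4$ write $d_{st}=d(x_s,x_t)$. The
\emph{crossing rank} $\cro(G)$ is the maximum, over all such quadruples, of
\[
 \min\bigl(d_{13}+d_{24}-d_{14}-d_{23},\ \ d_{13}+d_{24}-d_{12}-d_{34}\bigr).
\]
For a matching, the first term is twice the number of edges between $(x_1,x_2]$
and $(x_3,x_4]$. The second is twice the number of edges between $(x_2,x_3]$ and
the complement of $(x_1,x_4]$. Every edge of the first kind crosses every edge of
the second.

We extend the notion of twins to arbitrary sets $X$ by requiring also that twins
compare in the same way, under $\le$, with every element of $\overline X$. The
\emph{module-width} of $G$ is the least $k$ such that in some decomposition every
node has at most $k$ classes of twins. This is a standard variant of clique-width
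(cf.~\cite{Rao}), and we work with it directly. A set with at most $k$ classes is
a union of at most $k$ intervals and has cut rank at most $ck$.

\begin{theorem}\label{thm:cross}
A class of ordered graphs has bounded width iff it has bounded module-width and
bounded crossing rank.
\end{theorem}

For the proof we use the split weights of a circular metric (cf.~\cite{BD}). Let
$g_1\le\dots\le g_\ell$ be gaps, with indices taken modulo $\ell$. They cut $[n]$
into the \emph{blocks} $A_s=(g_s,g_{s+1}]$ for $s<\ell$ and
$A_\ell=[n]\setminus(g_1,g_\ell]$. For $s\ne t$ put
\[
 \omega(s,t)=\omega(t,s)
 =d(g_s,g_t)+d(g_{s+1},g_{t+1})-d(g_s,g_{t+1})-d(g_{s+1},g_t).
\]

\begin{lemma}\label{lem:split}\hfill
\begin{enumerate}[\upshape(a)]
\item $\omega(s,t)\ge0$. If $A_s\subseteq X$ and $A_t\cap X=\emptyset$, then
$\omega(s,t)\le2\rho(X)$.
\item $\sum_{t\ne s}\omega(s,t)=2\rho(A_s)$.
\item If $s<s'<t<t'$, then $\min(\omega(s,t),\omega(s',t'))\le\cro(G)$.
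\end{enumerate}
\end{lemma}
\begin{proof}
(a) Replacing $X$ by $\overline X$ if necessary, we may assume $s<t$. Let
$M=A_{s+1}\cup\dots\cup A_{t-1}$. For $Y$ disjoint from $A_s$ put
$\mu(Y)=\rho(A_s\cup Y)-\rho(Y)$. Then $\omega(s,t)=\mu(M)-\mu(M\cup A_t)$. By
\eqref{eq:sub}, $\mu$ does not increase when $Y$ grows. Hence
\[
 0\le\omega(s,t)\le\mu(M\cap X)-\mu\bigl((M\cap X)\cup\overline X\bigr).
\]
For $Y\subseteq X$ we have $|\rho(Y\cup\overline X)-\rho(Y)|\le\rho(X)$. So the
right-hand side is at most $2\rho(X)$.

(b) The sum telescopes.

(c) Take $x_1,x_2,x_3,x_4=g_s,g_{s'},g_t,g_{t'}$. By telescoping, the first term in
the definition of $\cro(G)$ is the sum of $\omega$ over $[s,s')\times[t,t')$. The
second is the sum over $[s',t)\times[t',s+\ell)$. All summands are non-negative.
The first sum contains $\omega(s,t)$ and the second contains $\omega(s',t')$.
\end{proof}

The \emph{boundary} $\partial X$ is the set of gaps $x$ such that exactly one of
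$x$ and $x+1$ lies in $X$. If $X$ and $Y$ are disjoint, then $\partial(X\cup Y)$
is the symmetric difference of $\partial X$ and $\partial Y$.

\begin{lemma}\label{lem:pair}
For all $m,k,\delta$ there is $b$ with the following property. If
$\cro(G)\le\delta$ and $X$ is a union of at most $m$ intervals with
$\rho(X)\le k$, then $\partial X$ can be partitioned into pairs $\{x,y\}$ with
$d(x,y)\le b$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $X=\emptyset$ being trivial. Let
$\partial X=\{g_1<\dots<g_\ell\}$, so $\ell\le2m$. The blocks of odd index lie in
$X$ and the others are disjoint from $X$. Call $\{s,t\}$ \emph{heavy} if
$\omega(s,t)>e$, where $e=\max(2k,\delta)$. By Lemma~\ref{lem:split}, the indices
of a heavy pair have the same parity, and two heavy pairs do not cross.

Some index $s<\ell$ lies in no heavy pair. This is clear if there are no heavy
pairs. Otherwise take a heavy pair $s_0<t_0$ with $t_0-s_0$ minimal and let
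$s=s_0+1$. Then $s<t_0$. A heavy pair containing $s$ would either be shorter than
$\{s_0,t_0\}$ or cross it.

By Lemma~\ref{lem:split}(b) we get $d(g_s,g_{s+1})=\rho(A_s)\le me$. Pair $g_s$
with $g_{s+1}$. The remaining gaps form the boundary of the symmetric difference of
$X$ and $A_s$. This set is a union of at most $m-1$ intervals and has cut rank at
most $k+me$, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
(\emph{Only if}). Take a bracketing whose nodes have cut rank at most $k$. It shows
that the module-width is at most $2^k$. Consider four gaps with their blocks
$A_1,\dots,A_4$. The two terms in the definition of $\cro(G)$ are $\omega(1,3)$
and $\omega(2,4)$. If $A_2=\emptyset$, then $\omega(2,4)=0$. Otherwise let $X$ be
the smallest node containing $A_2$. If $X$ is disjoint from $A_4$, then
$\omega(2,4)\le2k$ by Lemma~\ref{lem:split}(a). If not, then both children of $X$
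meet $A_2$, and one of them meets $A_4$. This child contains one of $A_1,A_3$ and
is disjoint from the other, so $\omega(1,3)\le2k$. Hence $\cro(G)\le2k$.

(\emph{If}). Let $G$ have module-width at most $k$ and crossing rank at most
$\delta$. Fix a decomposition that witnesses the first bound. By
Lemma~\ref{lem:pair}, choose for each node $X$ a partition $P_X$ of $\partial X$
into at most $k$ pairs of distance at most $b$, where $b$ depends only on $k$,
$\delta$ and~$r$. We show $\df(G)\le\max(c,9kb)$.

Suppose that $(i,j)$ is a hill with $d(i,j)>\max(c,9kb)$. Then $j-i\ge2$. Color a
gap $x$ red if $x\le i$, green if $i<x<j$, and blue if $j\le x$. Let $\theta(X)$ be
the number of red--green pairs in $P_X$, increased by $1$ if $i+1\in X$, and taken
modulo $2$.

Let $X$ have children $X_1$ and $X_2$. Every gap lies in none or in exactly two of
$\partial X$, $\partial X_1$, $\partial X_2$. So the pairs of $P_X$, $P_{X_1}$ and
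$P_{X_2}$ together form disjoint cycles, with at most $3k$ edges in total. Two
gaps on one cycle have distance at most $3kb$. By Lemma~\ref{lem:tri}, no cycle
carries all three colors. Hence each cycle has an even number of red--green edges,
and $\theta(X)=\theta(X_1)+\theta(X_2)$.

For a leaf $\{p\}$ the only pair is $\{p-1,p\}$, which is red--green iff $p=i+1$.
So $\theta$ vanishes on the leaves, and therefore on the root. But the only pair of
the root is $\{0,n\}$, which is red--blue. Thus $\theta([n])=1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:dec}
Given an $\MSO$ sentence defining a class $\C$ and a bound $k$ on the module-width
of its members, it is decidable whether $\C$ satisfies the conditions of
Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
A decomposition with at most $k$ classes per node can be labeled by tables as in
the proof of Proposition~\ref{prop:code}, treating $\le$ as one more relation.
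Fixed $\MSO$ formulae then define the graph on the leaves of the labeled tree.
Consider all labeled binary trees that define a member of $\C$ in this way. Mark
four gaps in them. For each of the six intervals between these gaps, also mark a
maximal independent set of rows in each of its $2r$ matrices. By
Lemma~\ref{lem:def}(c) the marked trees form an $\MSO$-definable set, which is
effectively a regular tree language~\cite{TW}.

Each of the six numbers $d_{st}$ is a sum of numbers of marked leaves. By Parikh's
theorem, the set of six-tuples that occur in $\C$ is effectively semilinear.
Boundedness of the crossing rank is therefore expressed by a sentence of Presburger
arithmetic. Now apply Theorem~\ref{thm:cross}.
\end{proof}

Without the bound $k$ the problem is undecidable. For a first-order sentence
$\psi$ about $R_1$, consider the graphs that have an induced subgraph satisfying
$\psi$. This definable class is empty if $\psi$ has no finite model. Otherwise every
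graph is an induced subgraph of a member. Then the width is unbounded, because it
does not increase in induced subgraphs and there are matchings of arbitrarily large
crossing rank. So Trakhtenbrot's theorem applies.

\section{The Kernel Logic Is Maximal}\label{sec:kernel}

We now quantify over nesting relations and ask whether the kernel may use a series
$F:\NW(\Delta)\to\K$ that is not definable. We require only that $F$ can be used
once, relativized to a part of the positions, in conjunction with a sentence of
$\sRMSO(\K)$.

Let $\Gamma$ be an alphabet and let $e:\Gamma\to\Delta\cup\{\varepsilon\}$. Given a
nested word over $\Gamma$, delete the positions whose letter is mapped to
$\varepsilon$, together with their arches, and relabel the others by $e$. Let $F_e$
map the nested word to the value of $F$ on the result, or to $0$ if nothing remains.

\begin{definition}
$F$ is \emph{admissible} if $\pi(F_e\odot T)$ is algebraic for all $\Gamma$ and $e$
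and every regular series $T:\NW(\Gamma)\to\K$.
\end{definition}

\begin{theorem}\label{thm:kernel}
Let $\K$ be a commutative ring. A nested word series over $\K$ is admissible iff
it is $\sRMSO(\K)$-definable.
\end{theorem}

The proof rests on the following lemma. Informally, if an algebraic series compares
the lengths of two blocks, then only a finite amount of linear information can pass
between the factor they enclose and the rest of the word.

\begin{lemma}\label{lem:ladder}
Let $\K$ be a commutative ring, let $S:\Gamma^*\to\K$ be algebraic and let
$a,b\in\Gamma$. Let $P\subseteq\Gamma^*\times\Gamma^*$ and $Q\subseteq\Gamma^+$.
Suppose that for all $(p,p')\in P$, $q\in Q$ and $i,j\ge0$,
\[
 (S,p\,a^iq\,b^jp')=\begin{cases}(S,pqp')&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\]
For $q\in Q$ let $[q]:P\to\K$ map $(p,p')$ to $(S,pqp')$. Then the $\K$-module
spanned by the functions $[q]$ is finitely generated.
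\end{lemma}
\begin{proof}
By \cite[Lemma~15.2]{KS}, see also \cite[Corollary~6.6]{Mat}, $S$ is a component of
the solution of an algebraic system in which every monomial begins and ends with a
letter. Let $\K_0$ be the subring generated by the coefficients of this system. It
is Noetherian and contains all values of $S$. Let $U_1,\dots,U_n$ be the letters
together with the components of the solution. Let $\mathcal R$ be the
$\K_0$-algebra that they generate under the Cauchy product.

Define quotients by $(p^{-1}Up'^{-1},w)=(U,pwp')$. For a letter $\gamma$ we have
$\gamma^{-1}U_l\in\mathcal R$ by the form of the system, and
$\gamma^{-1}(UV)=(\gamma^{-1}U)V+(U,\varepsilon)\,\gamma^{-1}V$. Hence $\mathcal R$
is closed under left quotients, and symmetrically under right quotients.

Let $x,y$ be commuting variables. The maps
\[
 \alpha(U)=\sum_i(U,a^i)x^i,\qquad\beta(U)=\sum_j(U,b^j)y^j
\]
are homomorphisms of algebras. Let $B\subseteq\K_0[[x,y]]$ be the $\K_0$-algebra
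generated by $\alpha(\mathcal R)$ and $\beta(\mathcal R)$. It is finitely generated
and commutative, hence Noetherian. Put $E=\sum_ix^iy^i$. We claim that
\begin{equation}\label{eq:E}
 \kappa\in\K_0\ \text{ and }\ \kappa E\in B\quad\text{imply}\quad\kappa=0 .
\end{equation}
Indeed, an element of $B$ is a finite sum of products $f(x)g(y)$. So its
coefficients at the powers $x^i$ lie in a finitely generated $\K_0$-submodule of
$\K_0[[y]]$. As $\K_0$ is Noetherian, they span a finitely generated module. The
elements $\kappa y^i$ do so only if $\kappa=0$.

For $q\in Q$ put $\partial_qU=\sum_{i,j}(U,a^iqb^j)x^iy^j$. A factorization of
$a^iqb^j$ cuts before $q$, after $q$, or strictly inside $q$. Therefore
\[
 \partial_q(UV)=\alpha(U)\,\partial_qV+\partial_qU\,\beta(V)
 +\sum_{\substack{q=q_1q_2\\ q_1,q_2\ne\varepsilon}}
   \alpha(Uq_1^{-1})\,\beta(q_2^{-1}V).
\]
For $U,V\in\mathcal R$ the last sum lies in $B$. Also $\partial_q1=0$. By induction
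on a polynomial that expresses $U\in\mathcal R$ in the generators, there is a vector
$o(U)\in B^n$, \emph{independent of $q$}, with
\[
 \partial_qU\equiv\sum_{l=1}^no(U)_l\,\partial_qU_l
 \qquad\text{in the $B$-module }\K_0[[x,y]]/B .
\]
For $z=(p,p')\in P$ let $o_z=o(p^{-1}Sp'^{-1})$. The hypothesis says that
$\partial_q(p^{-1}Sp'^{-1})=[q](z)\,E$. So for each finite combination
$f=\sum_q\kappa_q[q]$ with $\kappa_q\in\K_0$, and each $z\in P$,
\begin{equation}\label{eq:lin}
 f(z)\,E\equiv\sum_{l=1}^n(o_z)_l\sum_q\kappa_q\,\partial_qU_l .
\end{equation}

Since $B$ is Noetherian, finitely many vectors $o_{z_1},\dots,o_{z_t}$ generate the
submodule of $B^n$ spanned by all $o_z$. Suppose $f$ vanishes at $z_1,\dots,z_t$.
The right-hand side of \eqref{eq:lin} is $B$-linear in $o_z$, so it vanishes for all
$z$. By \eqref{eq:E} we get $f=0$. Thus the $\K_0$-module spanned by the $[q]$
embeds in $\K_0^t$ and is finitely generated. Its generators also generate the span
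over $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
(\emph{If}). By Theorem~\ref{thm:mat}(b) the series $F_e$ is definable. Then
$F_e\odot T$ is regular by (a), and its projection is algebraic by~(c).

(\emph{Only if}). Let $\hat\Delta$ contain three copies $\langle\gamma$, $\gamma$ and
$\gamma\rangle$ of each $\gamma\in\Delta$, for calls, internal positions and returns.
We identify nested words with the non-empty well-bracketed words over $\hat\Delta$
and put $(F,\varepsilon)=0$. A \emph{context} is a pair $(p,p')$ such that $pp'$ is
well-bracketed.

Let $\Gamma=\hat\Delta\cup\{a,b\}$. Let $e$ erase $a$ and $b$ and forget the
brackets. Let $T$ be the characteristic series of the nested words over $\Gamma$ in
which the calls are exactly the positions labeled $\langle\gamma$ or $a$, the returns
are exactly those labeled $\gamma\rangle$ or $b$, and an arch begins at an $a$ iff it
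ends at a $b$. It is regular, so $S=\pi(F_e\odot T)$ is algebraic. Every word carries
at most one such nesting relation. For a context $(p,p')$ and a non-empty
well-bracketed $q$, the value $(S,pa^iqb^jp')$ is $(F,pqp')$ if $i=j$ and $0$
otherwise. So Lemma~\ref{lem:ladder} applies.

Adding the empty word to the generators, we obtain well-bracketed words
$q_1=\varepsilon,q_2,\dots,q_t$ and, for every well-bracketed $q$, coefficients
$\kappa_l(q)\in\K$ with
\begin{equation}\label{eq:basis}
 (F,pqp')=\sum_l\kappa_l(q)\,(F,pq_lp')\qquad\text{for all contexts }(p,p').
\end{equation}
We now use the usual construction of an automaton from a Hankel matrix of finite rank
(cf.~\cite{BL}). The states are the pairs $(l,\gamma)$ with $l\in[t]$ and
$\gamma\in\Delta\cup\{\bot\}$, where $\gamma$ is the letter of the innermost open call.
The state $(1,\bot)$ has initial weight $1$, and $(l,\bot)$ has final weight
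$(F,q_l)$. The transitions on a letter $\eta$ are as follows, and all other weights are
$0$.
\begin{enumerate}[(1)]
\item At an internal position, go from $(l,\gamma)$ to $(l',\gamma)$ with weight
$\kappa_{l'}(q_l\eta)$.
\item At a call, go from $(l,\gamma)$ to $(1,\eta)$ with weight $1$.
\item At a return, if the state before the matching call was $(l,\gamma)$, go from
$(m,\gamma')$ with $\gamma'\in\Delta$ to $(l',\gamma)$ with weight
$\kappa_{l'}(q_l\,\langle\gamma'\,q_m\,\eta\rangle)$.
\end{enumerate}
A run of non-zero weight on a well-bracketed word $q$ restores the second component.
Let $\mu_{ll'}(q)$ be the total weight of the runs on $q$ from $(l,\gamma)$ to
$(l',\gamma)$. It does not depend on $\gamma$. We show by induction on $q$ that
\[
 (F,p\,q_lq\,p')=\sum_{l'}\mu_{ll'}(q)\,(F,p\,q_{l'}p')
 \qquad\text{for all contexts }(p,p').
\]
For $q=\varepsilon$ this is trivial, and for one internal letter it is
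\eqref{eq:basis}. For a product $q'q''$ of shorter well-bracketed words, apply the
hypothesis to $q'$ in the context $(p,q''p')$ and then to $q''$. For
$q=\langle\gamma'q'\eta\rangle$, apply it to $q'$ with index $1$ in the context
$(p\,q_l\langle\gamma',\ \eta\rangle p')$, and then use \eqref{eq:basis}. Taking $l=1$
and $p=p'=\varepsilon$ shows that the behavior of the automaton is $F$. By
Theorem~\ref{thm:mat}(a), $F$ is definable.
\end{proof}

For words we obtain the announced converse of Sch\"utzenberger's theorem.

\begin{corollary}
Let $\K$ be a commutative ring and let $F:\Delta^*\to\K$. For
$\Gamma\supseteq\Delta$ let $e:\Gamma^*\to\Delta^*$ erase the letters outside
$\Delta$. Then $F$ is the behavior of a weighted finite automaton iff
$(F\circ e)\odot T$ is algebraic for every $\Gamma\supseteq\Delta$ and every algebraic
series $T:\Gamma^*\to\K$.
\end{corollary}
\begin{proof}
If $F$ has an automaton, then so has $F\circ e$, and Sch\"utzenberger's
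theorem~\cite{Sch,KS} applies. Conversely, let $\Gamma=\Delta\cup\{a,b\}$ with new
letters $a,b$. Let $T$ be the characteristic series of the non-empty words in which
the letters $a,b$ form a subword $a^ib^i$ with $i\ge0$. This language is unambiguous
context-free, so $T$ is algebraic. Lemma~\ref{lem:ladder} with
$P=\Delta^*\times\Delta^*$ and $Q=\Delta^+$ gives \eqref{eq:basis} for words. The
automaton above, with only its internal transitions, has behavior $F$.
\end{proof}

\section{Concluding Remarks and Future Work}

We showed that the characterizations of \cite{LST} and \cite{Mat} are the most general
of their kind in two respects. Every definable class of binary relations that stays
within the context-free languages can be replaced by a definable class of nesting
relations. Over commutative rings, no further series can be admitted in the kernel.
Hence a search for definable ranges that capture subclasses of the algebraic series,
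as proposed in~\cite{Mat}, may be confined to nesting relations.

Two extensions of Theorem~\ref{thm:main} remain open. The first is to relations of
higher arity. There the natural ranks can change by an unbounded amount at one
position, so their differences no longer fit into a finite alphabet. The second is
whether bounded width already follows if all $\C$-series over one fixed field are
algebraic. Proposition~\ref{prop:test} uses a derivation tree of a given word, and this
argument fails in the presence of cancellation.

Our results concern expressive power. They do not settle the equivalence problem for
algebraic series~\cite{BCNSW} or the regularity problem for unambiguous
grammars~\cite{Cle}.

\begin{thebibliography}{99}
\bibitem{AM} R.~Alur and P.~Madhusudan. Adding nesting structure to words.
\emph{J.~ACM} 56(3), 2009.
\bibitem{BCNSW} N.~Balaji, L.~Clemente, K.~Nosan, M.~Shirmohammadi and J.~Worrell.
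Multiplicity problems on algebraic series and context-free grammars. \emph{LICS}, 2023.
arXiv:2304.14145.
\bibitem{BD} H.-J.~Bandelt and A.~Dress. A canonical decomposition theory for metrics
on a finite set. \emph{Adv.\ Math.} 92, 1992.
\bibitem{BGP} M.~Boja\'nczyk, M.~Grohe and Mi.~Pilipczuk. Definable decompositions for
graphs of bounded linear cliquewidth. \emph{Log.\ Methods Comput.\ Sci.} 17(1), 2021.
\bibitem{BL} S.~Bozapalidis and O.~Louscou-Bozapalidou. The rank of a formal tree power
series. \emph{Theoret.\ Comput.\ Sci.} 27, 1983.
\bibitem{Cle} L.~Clemente. On the complexity of the universality and inclusion problems
for unambiguous context-free grammars. arXiv:2008.04667, 2020.
\bibitem{CDN} D.~Coudert, G.~Ducoffe and N.~Nisse. To approximate treewidth, use
treelength! \emph{SIAM J.\ Discrete Math.} 30, 2016.
\bibitem{CO} B.~Courcelle and S.~Oum. Vertex-minors, monadic second-order logic, and a
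conjecture by Seese. \emph{J.\ Combin.\ Theory Ser.~B} 97, 2007.
\bibitem{DG} M.~Droste and P.~Gastin. Weighted automata and weighted logics.
\emph{Theoret.\ Comput.\ Sci.} 380, 2007.
\bibitem{EGG} T.~Eiter, G.~Gottlob and Y.~Gurevich. Existential second-order logic over
strings. \emph{J.~ACM} 47, 2000.
\bibitem{KS} W.~Kuich and A.~Salomaa. \emph{Semirings, Automata, Languages}. Springer,
1986.
\bibitem{Lat} M.~Latteux. C\^ones rationnels commutatifs. \emph{J.\ Comput.\ System
Sci.} 18, 1979.
\bibitem{LST} C.~Lautemann, T.~Schwentick and D.~Th\'erien. Logics for context-free
languages. \emph{CSL~'94}, LNCS 933, 1995.
\bibitem{Mak} V.~Makarov. Bounded languages described by GF(2)-grammars. \emph{DLT},
2021.
\bibitem{Mat} C.~Mathissen. Weighted logics for nested words and algebraic formal power
series. \emph{Log.\ Methods Comput.\ Sci.} 6(1:5), 2010.
\bibitem{MS} D.~E.~Muller and P.~E.~Schupp. Groups, the theory of ends, and
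context-free languages. \emph{J.\ Comput.\ System Sci.} 26, 1983.
\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width.
\emph{J.\ Combin.\ Theory Ser.~B} 96, 2006.
\bibitem{Rao} M.~Rao. Clique-width of graphs defined by one-vertex extensions.
\emph{Discrete Math.} 308, 2008.
\bibitem{Raz} R.~Raz. Exponential lower bounds for non-commutative circuits.
arXiv:2612.06725, 2026.
\bibitem{Sch} M.~P.~Sch\"utzenberger. On a theorem of R.~Jungen. \emph{Proc.\ Amer.\
Math.\ Soc.} 13, 1962.
\bibitem{TW} J.~W.~Thatcher and J.~B.~Wright. Generalized finite automata theory with an
application to a decision problem of second-order logic. \emph{Math.\ Systems Theory} 2,
1968.
\end{thebibliography}

\end{document}
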